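\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Mod{\operatorname{\mathsf{Mod}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\lex{\operatorname{\mathsf{lex}}}
\def\dfct{\operatorname{\mathsf{def}}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
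\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[Hearts and left exact functors]{Hearts of cotorsion pairs and left exact functors: a short proof of Ogawa's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogawa proved that the heart of a cotorsion pair $(\U,\V)$ in a triangulated category is equivalent to the category $\lex\U$ of finitely presented left exact functors on $\U$.
We give a short proof from the axioms of a triangulated category and the Yoneda lemma, in which no Serre quotient appears.
The reflection of the cone of a presentation is an object of the heart, and an element chase shows that it represents the given functor whenever that functor is left exact.
The same construction then yields the localization sequence $\dfct\U\to\mod\U\to\lex\U$ and identifies the cohomological functor of Abe and Nakaoka.
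We also shorten the proof of Ogawa's characterization of exact and abelian categories among extriangulated ones.
\end{abstract}
\maketitle

\section*{Introduction}

The extriangulated categories of Nakaoka and Palu \cite{NP} include the exact categories and the extension-closed subcategories of triangulated categories.
On any such category $\C$ one can speak of left exact functors, and of the defect of a conflation.
These form subcategories $\lex\C$ and $\dfct\C$ of the category $\mod\C$ of finitely presented functors.

Auslander \cite{Aus} recovered an abelian category $\C$ as the Serre quotient $\mod\C/\dfct\C$.
Ogawa \cite{Oga21} showed that this quotient makes sense for every extriangulated category with weak kernels.
He proved the following about the composite $E_\C\colon\C\to\mod\C/\dfct\C$ of the Yoneda embedding and the quotient functor $Q$.

\begin{mainthm}[Theorem \ref{thm:exact}]\label{thm:A}
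For an extriangulated category $\C$ with weak kernels:
\begin{itemize}
\item[(1)] $\C$ is exact precisely when $E_\C$ is exact and fully faithful;
\item[(2)] $\C$ is abelian precisely when $E_\C$ is an exact equivalence, and then $\C\simeq\lex\C$.
\end{itemize}
\end{mainthm}

Our main concern is the second theorem of \cite{Oga21}.
To a cotorsion pair $(\U,\V)$ in a triangulated category $\T$, Nakaoka \cite{Nak} attached an abelian category $\underline{\H}$, its heart, and Abe and Nakaoka \cite{AN} attached a cohomological functor $\mathbb{H}\colon\T\to\underline{\H}$.
Ogawa described both in terms of functors on $\U$.

\begin{mainthm}[Theorem \ref{thm:heart}]\label{thm:B}
Put $\C:=\U[-1]$ and $\Y X:=\T(-,X)|_\C$.
\begin{itemize}
\item[(1)] The functor $\Y$ induces an equivalence $\Psi\colon\underline{\H}\xto{\sim}\lex\C\simeq\lex\U$.
\item[(2)] There is a localization sequence $\dfct\C\to\mod\C\xto{Q}\lex\C$.
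\item[(3)] There is an isomorphism of functors $\mathbb{H}\cong\Psi^{-1}Q\Y$.
\end{itemize}
\end{mainthm}

The difficulty in (1) is the density of $\Psi$, and the proof in \cite{Oga21} obtains it from (2).
That proof shows that the defects form a Serre subcategory (2.3, 2.5 and 2.6 there), computes its perpendicular category (2.8), and finds a right adjoint of $Q$ by verifying an existence criterion (4.2).
Density then comes from a zigzag, made of a reflection and a coreflection, which becomes invertible in the quotient (4.8).

We prove (1) first, and directly.
Let $X$ be the cone of a presentation of $F\in\mod\C$.
The point is that $X$ needs no coreflection: its reflection $X^+$ already lies in the heart.
So in place of the zigzag we have a morphism of functors
\[
\eta\colon F\hookrightarrow\Y X\longrightarrow\Y X^+ .
\]
Its kernel and cokernel are effaceable, and if $F$ is left exact, a chase of a few lines shows that $\eta$ is invertible.
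Thus (1) requires no defects, $\Ext$ groups of functors, Serre quotients or adjoint functors, and no theorem of \cite{Nak,AN}.
For arbitrary $F$, the same $\eta$ is the unit of the localization in (2), so the right adjoint needs no construction of its own.
The facts about defects needed for (2), (3) and Theorem \ref{thm:A} also have short proofs (Proposition \ref{prop:defect}).
In particular we bypass the closure of $\dfct\C$ under cokernels, on which the arguments of \cite{Oga21} and \cite{Eno} rest.

Both theorems are Ogawa's, and several ingredients of our proof are taken from earlier work.
The construction of $X^+$ and its basic properties are Nakaoka's \cite[Sec.~4]{Nak}.
Passing to the cone of a presentation, and Lemmas \ref{lem:serre}, \ref{lem:basic}(3) and \ref{lem:ff}, are in substance in \cite{Oga21}.
The argument for full faithfulness is familiar from the cluster tilting case \cite{KR,IY}.
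Our chase is the usual proof that a locally bijective morphism of sheaves is invertible; see \cite[App.~A]{Buh} for left exact functors viewed as sheaves.
For $t$-structures, Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} also realize the heart as a Serre quotient of a functor category.
A different description of the heart, as a localization of $\T$ itself, is developed in \cite{Oga24,MNO}.

Section \ref{sec:prelim} lists the standard facts that we use.
Section \ref{sec:defect} treats effaceable functors and proves Theorem \ref{thm:A}, and Section \ref{sec:heart} proves Theorem \ref{thm:B}.
A reader interested only in Theorem \ref{thm:B}(1) needs just Subsections \ref{sub:eff} and \ref{sub:equiv} and the opening of Section \ref{sec:heart}.

\subsection*{Notation and convention}
Categories and functors are additive, and subcategories are full and closed under isomorphisms.
We work in a universe in which the given categories are small.
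A \emph{$\C$-module} is a contravariant functor from $\C$ to abelian groups.
We write $\Mod\C$ for the category of these, and $\mod\C$ for the subcategory of modules isomorphic to $\Cok\C(-,f)$ for a morphism $f$ of $\C$.
For a module $F$, an element $x\in F(C)$ and a morphism $p\colon B\to C$, we abbreviate $F(p)(x)$ to $xp$.
The ideal of morphisms factoring through a subcategory $\W$ is denoted by $[\W]$.
Statement numbers of \cite{Oga21} refer to its arXiv version of November 2019.

\section{Preliminaries}\label{sec:prelim}

\subsection{Serre quotients}
A subcategory $\S$ of an abelian category $\A$ is \emph{Serre} if it is closed under subobjects, quotients and extensions.
Let $\S^\perp$ consist of the objects $G$ with $\A(S,G)=0=\Ext^1_\A(S,G)$ for all $S\in\S$.

\begin{proposition}[{\cite[Ch.~III]{Gab}}]\label{prop:gabriel}
Let $Q\colon\A\to\A/\S$ be the quotient by a Serre subcategory.
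\begin{itemize}
\item[(1)] The category $\A/\S$ is abelian, $Q$ is exact, and $QF=0$ if and only if $F\in\S$.
\item[(2)] The map $\A(F,G)\to(\A/\S)(QF,QG)$ is bijective for $F\in\A$ and $G\in\S^\perp$.
\item[(3)] If $Q$ has a right adjoint, then so does the inclusion $\S\hookrightarrow\A$, and $Q$ restricts to an equivalence $\S^\perp\simeq\A/\S$.
\end{itemize}
\end{proposition}

In the situation of (3) we identify $\A/\S$ with $\S^\perp$ and call $\S\to\A\to\S^\perp$ a \emph{localization sequence}.
By (2), this situation arises as soon as $Q|_{\S^\perp}$ is dense: its quasi-inverse, followed by the inclusion, is then right adjoint to $Q$.

We shall take $\A=\mod\C$, where $\C$ has weak kernels.
This category is abelian, its kernels and cokernels are those of $\Mod\C$, and the representable functors are projective in it \cite[Thm.~1.4]{Fre}.

\subsection{Extriangulated categories}
An extriangulated category $\C$ carries a class of sequences $A\xto{i}B\xto{p}C$ called \emph{conflations}; here $i$ is an \emph{inflation} and $p$ a \emph{deflation}.
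We refer to \cite{NP} for the axioms and use only these consequences.
\begin{itemize}
\item[(E1)] A conflation induces an exact sequence $\C(-,A)\to\C(-,B)\to\C(-,C)$ \cite[Cor.~3.12]{NP}.
\item[(E2)] Deflations are closed under composition, by axiom (ET4)$^{\op}$.
\item[(E3)] Let $p\colon B\to C$ be a deflation and $f\colon D\to C$ any morphism. There is a deflation $p'\colon B'\to D$ such that $fp'$ factors through $p$, obtained by pulling back the extension. Moreover $[p\ f]\colon B\oplus D\to C$ is a deflation \cite[Cor.~3.16]{NP}.
\item[(E4)] If all inflations are monic and all deflations are epic, then the conflations form an exact structure \cite[Cor.~3.18]{NP}.
\end{itemize}
We call $\C$ \emph{exact} if its conflations form an exact structure.
We call it \emph{abelian} if the underlying category is abelian and the conflations are all of its short exact sequences.

An extension-closed subcategory $\C$ of a triangulated category is extriangulated.
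Its conflations come from the triangles $A\to B\to C\to A[1]$ with $A,B,C\in\C$.
In this case (E2) is an instance of the octahedral axiom.

\section{Effaceable functors and defects}\label{sec:defect}

In this section $\C$ is an extriangulated category.

\subsection{Weak isomorphisms}\label{sub:eff}

\begin{definition}
A $\C$-module $F$ is \emph{left exact} if $0\to F(C)\to F(B)\to F(A)$ is exact for each conflation $A\to B\to C$.
It is \emph{effaceable} if for each $C\in\C$ and $x\in F(C)$ there is a deflation $p\colon B\to C$ with $xp=0$.
A morphism of modules is a \emph{weak isomorphism} if its kernel and cokernel are effaceable.
The left exact modules in $\mod\C$ form the subcategory $\lex\C$.
\end{definition}

\begin{lemma}\label{lem:serre}
The effaceable modules form a Serre subcategory of $\Mod\C$.
Hence weak isomorphisms are closed under composition.
\end{lemma}
\begin{proof}
Closure under submodules and quotients is clear.
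If $F'\subseteq F$ and $F/F'$ are effaceable, one deflation moves a given element of $F$ into $F'$ and a second one kills it; now use (E2).
The last assertion follows from the kernel--cokernel sequence of a composite.
\end{proof}

\begin{lemma}\label{lem:chase}
A weak isomorphism $\eta\colon F\to G$ between left exact modules is an isomorphism.
\end{lemma}
\begin{proof}
An element of $\Ker\eta$ is killed by a deflation, so it is zero because $F$ is left exact.
Given $y\in G(C)$, choose a conflation $A\xto{i}B\xto{p}C$ and $x\in F(B)$ with $yp=\eta(x)$.
Then $\eta(xi)=ypi=0$, so $xi=0$, and hence $x=x'p$ for some $x'\in F(C)$.
Now $(y-\eta(x'))p=0$, which gives $y=\eta(x')$.
\end{proof}

\subsection{The quotient by defects}
Assume now that $\C$ has weak kernels.
The \emph{defect} of a conflation $A\to B\xto{p}C$ is $\Cok\C(-,p)$.
The modules isomorphic to defects form the subcategory $\dfct\C$ of $\mod\C$.

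\begin{proposition}\label{prop:defect}
The following hold.
\begin{itemize}
\item[(1)] A module in $\mod\C$ lies in $\dfct\C$ if and only if it is effaceable. In particular $\dfct\C$ is a Serre subcategory of $\mod\C$.
\item[(2)] We have $(\dfct\C)^\perp=\lex\C$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Defects are effaceable by the first half of (E3).
Conversely, let $F=\Cok\C(-,f)$ be effaceable, where $f\colon D\to C$.
A deflation $p$ which kills the class of $\id_C$ factors through $f$.
So $F=\Cok\C(-,[p\ f])$, and $[p\ f]$ is a deflation by (E3).
The Serre property follows from Lemma \ref{lem:serre}.

(2) Let $S$ be the defect of $A\to B\to C$.
By (E1), the sequence $\C(-,A)\to\C(-,B)\to\C(-,C)$ begins a projective resolution of $S$.
So $\Hom(S,F)$ and $\Ext^1(S,F)$ are the cohomology groups of $0\to F(C)\to F(B)\to F(A)$ at $F(C)$ and at $F(B)$.
\end{proof}

Let $Q\colon\mod\C\to\mod\C/\dfct\C$ be the quotient functor.
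By Propositions \ref{prop:gabriel} and \ref{prop:defect},
\begin{equation}\label{eq:Q}
\text{$Q$ inverts weak isomorphisms and is fully faithful on $\lex\C$.}
\end{equation}
Put $E_\C(C):=Q\,\C(-,C)$.
We call $E_\C$ \emph{exact} if it takes conflations to short exact sequences.

\begin{theorem}[{\cite[Thm.~2.11]{Oga21}}]\label{thm:exact}
For an extriangulated category $\C$ with weak kernels:
\begin{itemize}
\item[(1)] $\C$ is exact precisely when $E_\C$ is exact and fully faithful;
\item[(2)] $\C$ is abelian precisely when $E_\C$ is an exact equivalence, and then $\C\simeq\lex\C$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Let $\C$ be exact.
Representable functors are left exact, so $E_\C$ is fully faithful by \eqref{eq:Q}.
A conflation with defect $S$ gives an exact sequence
\[
0\to\C(-,A)\to\C(-,B)\to\C(-,C)\to S\to0,
\]
and applying $Q$ shows that $E_\C$ is exact.
The converse follows from (E4), since a faithful functor reflects monomorphisms and epimorphisms.

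(2) Let $\C$ be abelian.
By (1), $E_\C$ is fully faithful and preserves cokernels.
It is dense because $Q\Cok\C(-,f)\cong\Cok E_\C(f)\cong E_\C(\Cok f)$.
As $E_\C$ is the composite of the fully faithful functors $\C\to\lex\C\to\mod\C/\dfct\C$, both of these are equivalences.

Conversely, let $E_\C$ be an exact equivalence.
Then the category underlying $\C$ is abelian, and the conflations form an exact structure by (1).
It remains to see that each epimorphism $f$ is a deflation.
Since $E_\C(f)$ is epic, $\Cok\C(-,f)$ is killed by $Q$ and so is effaceable.
Hence some deflation factors through $f$.
In an exact category, a morphism which has a kernel and through which a deflation factors is a deflation (the dual of \cite[Prop.~2.16]{Buh}).
\end{proof}

\section{The heart as a category of left exact functors}\label{sec:heart}

Let $\T$ be a triangulated category.
For subcategories $\mathcal{X}$ and $\mathcal{Z}$, let $\mathcal{X}*\mathcal{Z}$ consist of the middle terms of triangles $X\to M\to Z\to X[1]$ with $X\in\mathcal{X}$ and $Z\in\mathcal{Z}$.
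By the octahedral axiom, the operation $*$ is associative.

Fix a \emph{cotorsion pair} $(\U,\V)$, that is, two additive subcategories closed under summands with $\T(\U,\V[1])=0$ and $\T=\U*\V[1]$.
An object $X$ with $\T(X,\V[1])=0$ is a summand of an object of $\U$, hence lies in $\U$.
So $\U$ is extension-closed.
We put $\C:=\U[-1]$, so that
\[
\C*\C=\C,\qquad \T(\C,\V)=0,\qquad \T=\C*\V .
\]
The shift matches the conflations of $\C$ with those of $\U$, and so identifies $\mod\C$, $\dfct\C$ and $\lex\C$ with $\mod\U$, $\dfct\U$ and $\lex\U$.

The functor $\Y\colon X\mapsto\T(-,X)|_\C$ takes triangles to long exact sequences and vanishes on $\V$.
Since $\T=\C*\V$, each $X$ receives a morphism $C\to X$ with $C\in\C$ and $\Y C\to\Y X$ epic.
Applying this again to the third term of a triangle $K\to C\to X\to K[1]$ shows that $\Y X\in\mod\C$.
In the same way, $\C$ has weak kernels.

\begin{definition}[{\cite{Nak,AN}}]\label{def:heart}
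Put
\[
\W:=\U\cap\V,\qquad \T^+:=\W*\V[1],\qquad \T^-:=\C*\W,\qquad \H:=\T^+\cap\T^- .
\]
An underline denotes the quotient by $[\W]$, and $\pi\colon\T\to\underline{\T}$ is the projection.
The \emph{heart} is $\underline{\H}$.
Let $\tau^+$ be the left adjoint of $\underline{\T}^+\hookrightarrow\underline{\T}$ and $\tau^-$ the right adjoint of $\underline{\T}^-\hookrightarrow\underline{\T}$.
The \emph{associated cohomological functor} is $\mathbb{H}:=\tau^-\tau^+\pi\colon\T\to\underline{\H}$.
\end{definition}

For completeness, Lemma \ref{lem:adjoint} below reproves that $\tau^\pm$ exist and that $\mathbb{H}$ takes values in $\underline{\H}$.
As $\Y$ vanishes on $\W$, we may also regard it as a functor on $\underline{\T}$.

\begin{theorem}[{\cite[Cor.~4.3, Thm.~4.7]{Oga21}}]\label{thm:heart}
The following hold.
\begin{itemize}
\item[(1)] The functor $\Y$ restricts to an equivalence $\Psi\colon\underline{\H}\xto{\sim}\lex\C$.
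\item[(2)] There is a localization sequence
\[
\xymatrix@C=1.2cm{
\dfct\C\ar[r]&\mod\C\ar[r]^-{Q}\ar@/^1.2pc/[l]&\lex\C\ar@/^1.2pc/[l]
}
\]
in which the right adjoint of $Q$ is the inclusion.
\item[(3)] The functors $\mathbb{H}$ and $\Psi^{-1}Q\Y$ are isomorphic.
\end{itemize}
\end{theorem}

\subsection{The equivalence}\label{sub:equiv}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(1)] We have $\U\subseteq\C*\W$, and hence $\T^-=\C*\U$.
\item[(2)] A morphism $U\to Z$ with $U\in\U$ and $Z\in\T^+$ factors through $\W$, and is therefore killed by $\Y$.
\item[(3)] The module $\Y U$ is effaceable for $U\in\U$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) In a triangle $C\to U\to V\to C[1]$ with $C\in\C$, $U\in\U$ and $V\in\V$, we have $V\in\U*\U=\U$, so $V\in\W$.
Thus $\C*\U\subseteq\C*\C*\W=\C*\W\subseteq\C*\U$.

(2) This follows from $Z\in\W*\V[1]$ and $\T(U,\V[1])=0$.

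(3) Complete an element $x\colon C\to U$ of $\Y U$ to a triangle $U[-1]\to B\xto{p}C\xto{x}U$.
Then $B\in\C$, the morphism $p$ is a deflation, and $xp=0$.
\end{proof}

\begin{lemma}\label{lem:ff}
The functor $\Y$ restricts to a fully faithful functor $\Psi\colon\underline{\H}\to\lex\C$.
\end{lemma}
\begin{proof}
Let $H,Z\in\H$.
A conflation in $\C$ is part of a triangle $A\to B\to C\to A[1]$, which gives an exact sequence
\[
\T(A[1],Z)\to\T(C,Z)\to\T(B,Z)\to\T(A,Z).
\]
The first map is zero by Lemma \ref{lem:basic}(2), so $\Y Z$ is left exact.

Choose a triangle $W[-1]\xto{a}C\xto{b}H\to W$ with $C\in\C$ and $W\in\W$.
Since $\Y W=0$, the module $\Y H$ is the cokernel of the morphism $\Y a$ between representable $\C$-modules.
By the Yoneda lemma, morphisms $\Y H\to\Y Z$ correspond to morphisms $z\colon C\to Z$ with $za=0$, and $\Y k$ corresponds to $kb$.
Every such $z$ has the form $kb$, so $\Psi$ is full.
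If $kb=0$, then $k$ factors through $W$, so $\Psi$ is faithful.
\end{proof}

We next recall Nakaoka's reflection of an object $X\in\T$.
Using $\T=\U*\V[1]$ and then Lemma \ref{lem:basic}(1), choose the first two of the triangles
\begin{equation}\label{eq:reflection}
\begin{gathered}
U\xto{u}X\to V[1]\to U[1],\qquad C\xto{c}U\to W\to C[1],\\
C\xto{uc}X\xto{h}X^+\to C[1],
\end{gathered}
\end{equation}
with $U\in\U$, $V\in\V$, $C\in\C$ and $W\in\W$.
The third triangle defines $X^+$ and $h$.

\begin{lemma}\label{lem:reflection}
We have $X^+\in\T^+$, and $\Y h$ is a weak isomorphism.
If $X\in\T^-$, then $X^+\in\H$.
\end{lemma}
\begin{proof}
The octahedral axiom for $uc$ gives a triangle $W\to X^+\to V[1]\to W[1]$, so $X^+\in\T^+$.
The kernel of $\Y h$ is the image of $\Y(uc)$, a subquotient of $\Y U$, and the cokernel embeds in $\Y(C[1])$.
Both are effaceable by Lemma \ref{lem:basic}(3).
If $X\in\T^-$, then $X^+\in\T^-*\U=\C*\U*\U=\T^-$ by Lemma \ref{lem:basic}(1).
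\end{proof}

The next proposition gives both the density of $\Psi$ and the localization sequence.

\begin{proposition}\label{prop:key}
Every $F\in\mod\C$ admits a weak isomorphism $\eta\colon F\to\Y H$ with $H\in\H$.
\end{proposition}
\begin{proof}
Write $F=\Cok\Y f$ with $f\colon C_1\to C_0$ in $\C$, and form a triangle $C_1\xto{f}C_0\to X\to C_1[1]$.
The exact sequence
\[
0\to F\to\Y X\to\Y(C_1[1])
\]
and Lemma \ref{lem:basic}(3) show that $F\to\Y X$ is a weak isomorphism.
Moreover $X\in\C*\U=\T^-$.
By Lemma \ref{lem:reflection}, the object $H:=X^+$ lies in $\H$, and the composite $F\to\Y X\to\Y X^+$ is a weak isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heart}(1)]
By Lemma \ref{lem:ff}, only density remains.
For $F\in\lex\C$, Proposition \ref{prop:key} gives a weak isomorphism $F\to\Y H$ between left exact modules, with $H\in\H$.
It is invertible by Lemma \ref{lem:chase}.
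\end{proof}

\subsection{The localization sequence and the cohomological functor}

\begin{proof}[Proof of Theorem \ref{thm:heart}(2)]
By \eqref{eq:Q} and Proposition \ref{prop:key}, the restriction of $Q$ to $\lex\C=(\dfct\C)^\perp$ is fully faithful and dense.
As noted after Proposition \ref{prop:gabriel}, this gives the localization sequence.
\end{proof}

Before proving (3), we check that $\mathbb{H}$ is well defined.

\begin{lemma}[{\cite[Sec.~4]{Nak}}]\label{lem:adjoint}
The adjoint $\tau^+$ exists, with unit $\pi(h)\colon X\to X^+$, and it sends $\underline{\T}^-$ into $\underline{\H}$.
The adjoint $\tau^-$ exists and sends $\underline{\T}^+$ into $\underline{\H}$.
\end{lemma}
\begin{proof}
Let $Z\in\T^+$.
By Lemma \ref{lem:basic}(2), every morphism $X\to Z$ vanishes on $uc$ and so factors through $h$.
Suppose that $k\colon X^+\to Z$ satisfies $kh=st$, where $t\colon X\to W'$ and $W'\in\W$.
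As $W'\in\T^+$, we can write $t=t'h$.
Then $k-st'$ factors through $C[1]\in\U$, hence through $\W$, and so $k\in[\W]$.
Thus $\underline{\T}(X^+,Z)\to\underline{\T}(X,Z)$ is bijective.
Together with Lemma \ref{lem:reflection}, this proves the first assertion.
The second is the first for the cotorsion pair $(\V,\U)$ in $\T^{\op}$, for which $\T^+$ and $\T^-$ are interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heart}(3)]
Each $C\in\C$ lies in $\T^-$ and satisfies $\underline{\T}(C,-)=\T(C,-)$.
So the adjunction defining $\tau^-$ gives $\Y\tau^-\cong\Y$.
By Lemmas \ref{lem:reflection} and \ref{lem:adjoint}, we obtain a weak isomorphism
\[
\Y X\longrightarrow\Y\tau^+\pi X\cong\Y\tau^-\tau^+\pi X=\Psi\mathbb{H}X
\]
which is natural in $X\in\T$.
The functor $Q\colon\mod\C\to\lex\C$ inverts it, and is isomorphic to the identity on $\lex\C$.
Hence $Q\Y\cong\Psi\mathbb{H}$.
\end{proof}

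The weak isomorphism $\Y X\cong\Y\tau^-\pi X\to\Y\tau^+\tau^-\pi X$ shows in the same way that $\tau^+\tau^-\pi\cong\Psi^{-1}Q\Y$.
So the order of $\tau^+$ and $\tau^-$ in Definition \ref{def:heart} does not matter.
Finally, the main theorems of \cite{Nak,AN}, which we have not used, follow.

\begin{corollary}[{\cite{Nak,AN}}]
The heart $\underline{\H}$ is abelian, and $\mathbb{H}$ takes triangles to long exact sequences.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:heart}, the heart is equivalent to the abelian category $\mod\C/\dfct\C$, and $\mathbb{H}$ corresponds to $\Y$ followed by the exact functor $Q$.
\end{proof}

\end{document}
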